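# Asymptotic Spectra of Schrödinger Operators with Complex Random Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the eigenvalues of $-\Delta+V$ on large cubes in $\mathbb R^d$ for complex-valued random potentials $V$. For a wide class of Gaussian potentials we prove that their distribution per unit volume converges almost surely, in every dimension and at every energy and strength of disorder. The limit is a Brown measure, and it is the same for Dirichlet, Neumann and periodic boundary conditions. Further applications concern alloy-type potentials and small random perturbations of general ergodic potentials.

## 1 Introduction

A basic fact in the theory of disordered systems is the existence of the density of states. If $V$ is a real ergodic potential, the eigenvalue counting measure of $-\Delta+V$ on a large cube, divided by the volume, has a non-random limit [PF]. Complex potentials describe media with absorption or gain, and their spectra have been studied in physics, see e.g. [IS]. Here even the existence of the limit is a problem. There is no min-max principle for the eigenvalues, and the resolvent may be very large far from the spectrum [D1]. The spectrum in infinite volume may also differ greatly from that of large finite samples [D2].

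The usual way to compute such spectra is Girko's Hermitization [G, BC, FZ]. Let $H_L$ be the operator on a cube of side $L$, and put $Y=H_L-z$. For $d\le3$ the eigenvalue distribution of $H_L$ is the limit, as $\eta\to0$, of the densities
$$g_{L,\eta}(z)=\frac{\eta^2}{\pi L^d}\operatorname{Tr}\,(Y^*Y+\eta^2)^{-1}(YY^*+\eta^2)^{-1}.\tag{1.1}$$
Letting first $L\to\infty$ and then $\eta\to0$ gives the analogue per unit volume of the Brown measure [Br]. The question is whether the two limits commute.

Goldsheid and Khoruzhenko [GK] obtained the limiting eigenvalue distribution of random non-Hermitian Jacobi matrices by transfer matrices, a one-dimensional method. Hager [Hag] and Sjöstrand [Sj] proved Weyl laws for differential operators with random potentials in a different regime: the operator is semiclassical, and the random part vanishes in the limit. Convergence to the Brown measure has recently been established for polynomials in random matrices [CKMYZ, Han]; its role for lattice models is discussed in [PIBB]. For continuum operators with a fixed non-real random potential in dimension $d\ge2$, we know of no earlier convergence theorem.

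In this paper we prove such theorems. The argument has two parts.

First, we give a general criterion (Theorem 5.3). The two limits commute if $\|(H_L-z)^{-1}\|$ rarely exceeds $\exp(L^{1/20})$. The reason is that a large cube can be cut into blocks, up to an exponentially small error, by imposing relatively few linear conditions. Bounds for the *smallest* singular value on all scales therefore control *all* small singular values.

Second, we prove the resolvent bound. The Green function $G(x,y)$ is symmetric. Hence the second derivative of the logarithmic determinant in the direction of a potential $\phi$ is essentially
$$-\iint\phi(x)\phi(y)\,G(x,y)^2\,dx\,dy.\tag{1.2}$$
This derivative is rarely large, because the determinant is holomorphic and has few zeros. On the other hand, a large Green function cannot oscillate quickly, so it makes (1.2) large in some direction in which the potential fluctuates.

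The use of complex symmetry to make small singular values sensitive to a potential is due to Sjöstrand [Sj]. Han [Han] bounds inverses of matrix pencils by first derivatives of the logarithmic determinant. Rotations of two Gaussian ensembles by a complex angle appear in [CKMYZ], and Wegner-type estimates were derived from analyticity in [Bo].

Section 7 contains the applications. The main one is Theorem 7.1, which proves almost sure convergence on all of $\mathbb C$ for stationary Gaussian potentials whose spectral density satisfies a logarithmic integrability condition. It covers every non-zero covariance of finite range, the covariances $e^{-|x|}$ and $e^{-|x|^2}$, and any complex coupling constant. An independent ergodic potential may be added. Theorem 7.3 treats alloy-type potentials in an explicit half-plane. Theorem 7.5 shows that weak Gaussian noise selects the Brown measure of a general ergodic potential, in analogy with Śniady's theorem for matrices [Sn].

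We do not settle the alloy-type model at all energies, nor the Poisson model without added noise. Vector potentials, as in the Hatano–Nelson model, destroy the symmetry of $G$ and are not covered.

**Table of Contents.** 1 Introduction. 2 General Framework. 3 Singular Values of Shifted Operators. 4 Regularized Densities and the Brown Measure. 5 Convergence of Eigenvalue Distributions. 6 Determinants of Operators with Large Resolvent. 7 Applications. A Appendix.

## 2 General Framework

Fix $d\ge1$ and a probability space with an ergodic measure-preserving action $(\tau_x)_{x\in\mathbb Z^d}$. The letter $Q$ denotes a unit cube $x+[0,1)^d$ with $x\in\mathbb Z^d$. A jointly measurable random field $V:\mathbb R^d\to\mathbb C$ is called *admissible* if $V(\tau_x\omega,y)=V(\omega,x+y)$ and $\|V\|_{L^\infty(Q)}$ has moments of all orders.

For $L\in\mathbb N$ let $\Lambda_L=(0,L)^d$. Let $H_L=-\Delta+V$ on $L^2(\Lambda_L)$, with Dirichlet, Neumann or periodic boundary conditions. This operator has the domain of the Laplacian and compact resolvent. We count its eigenvalues with algebraic multiplicity and put
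$$\nu_L=L^{-d}\sum_j\delta_{\lambda_j(H_L)}.$$

The spectral parameter $z$ varies in a compact set $\mathcal K\subset\mathbb C$, and $dz$ is area measure. Choose a stationary family $v_Q\ge1$, with moments of all orders, such that $|V-z|\le v_Q$ on $Q$ for all $z\in\mathcal K$. Put
$$\bar v_L=L^{-d}\sum_Qv_Q^{\,d},$$
where the sum is over the unit cubes of $\Lambda_L$. We use the pointwise and the maximal ergodic theorem for $\mathbb Z^d$ [K, Chapter 6]. In particular, $\bar v_L$ converges almost surely to a constant.

Write $Y=H_L-z$, and let $s_1\le s_2\le\dots$ be its singular values. The number $N(s;Y)$ of singular values in $[0,s]$ is the largest dimension of a subspace of the domain on which $\|Y\psi\|\le s\|\psi\|$. The adjoint $Y^*$ is the complex conjugate of $Y$, so it has the same singular values. We set
$$n_L(s)=L^{-d}\int_{\mathcal K}N(s;H_L-z)\,dz.$$

The Schatten norms are denoted by $\|\cdot\|_p$. Constants $C,c>0$ may depend on $d$, on $\mathcal K$ and on the model. They do not depend on $z\in\mathcal K$ or on the side lengths of cubes.

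## 3 Singular Values of Shifted Operators

The estimates of this section are deterministic. Let $b\ge1$, and cut $Q$ into $\lceil\sqrt b\,\rceil^d$ equal cubes. If $\psi\in H^1(Q)$ has mean zero on each of them, the Poincaré inequality gives
$$b\|\psi\|_{L^2(Q)}^2\le\|\nabla\psi\|_{L^2(Q)}^2.\tag{3.1}$$
Thus (3.1) can be enforced by at most $Cb^{d/2}$ linear conditions.

**Lemma 3.1.** *For $s>0$ we have $N(s;Y)\le C(1+s)^{d/2}\sum_Qv_Q^{d/2}\le C(1+s)^{d/2}\bar v_LL^d$.*

*Proof.* Enforce (3.1) with $b=v_Q+2s$ on each $Q$. Then $\operatorname{Re}\langle Y\psi,\psi\rangle\ge2s\|\psi\|^2$, and so $\|Y\psi\|\ge2s\|\psi\|$. ∎

Let $\ell$ be a large integer and $L\ge\ell^2$. The cubes $\ell x+\Lambda_\ell$, $x\in\mathbb Z^d$, that lie in $\Lambda_L$ are called *blocks*. Let $Y_\oplus$ be the direct sum of the Dirichlet operators $-\Delta+V-z$ on the blocks. Functions on the blocks are extended by zero.

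Let $\Sigma$ be the complement of the blocks in $\overline{\Lambda_L}$. Choose a smooth function $0\le\chi\le1$ which vanishes where $\operatorname{dist}(\cdot,\Sigma)\le\frac12$ and equals $1$ where $\operatorname{dist}(\cdot,\Sigma)\ge1$. We may assume that its first and second derivatives are bounded by $C$.

**Lemma 3.2.** *For $b\ge b_0(d)$ there is a closed subspace $\mathcal N\subset L^2(\Lambda_L)$ of codimension at most $Cb^{d/2}\ell^{-1/4}\bar v_LL^d$ with the following property. If $Z$ is one of $Y,Y^*,Y_\oplus,Y_\oplus^*$ and $\psi\in\mathcal N$ lies in the domain of $Z$, then*
$$\|(1-\chi)\psi\|+\|[\Delta,\chi]\psi\|\le Cb^{-1/2}\|Z\psi\|+Cb^{1/2}e^{-\sqrt\ell/2}\|\psi\|.$$

*Proof.* Mark $Q$ if it meets the set $\{\operatorname{dist}(\cdot,\Sigma)<\sqrt\ell\}$ or if $v_Q>\ell$. Define $\mathcal N$ by enforcing (3.1), with $bv_Q$ in place of $b$, on every marked cube. There are at most $C\ell^{-1/2}L^d$ cubes of the first kind. For those of the second kind, $v_Q^{d/2}\le\ell^{-1/2}v_Q^d$. The Cauchy–Schwarz inequality now gives the bound on the codimension.

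Let $\vartheta=\exp(-\min\{\operatorname{dist}(\cdot,\Sigma),\sqrt\ell\})$, so that $|\nabla\vartheta|\le\vartheta\le1$. Put
$$I_0=\sum_Qv_Q\|\vartheta\psi\|_{L^2(Q)}^2,\qquad I_1=\|\vartheta\nabla\psi\|^2,\qquad a=\ell^{1/2}e^{-\sqrt\ell}\|\psi\|.$$
On a unit cube, $\vartheta$ varies by a bounded factor. On an unmarked cube, $\vartheta=e^{-\sqrt\ell}$ and $v_Q\le\ell$. Hence
$$I_0\le Cb^{-1}I_1+a^2.\tag{3.2}$$

Since $\vartheta=1$ on $\partial\Lambda_L$, the function $\vartheta^2\psi$ lies in the form domain for each of our boundary conditions. Integration by parts in $\langle Z\psi,\vartheta^2\psi\rangle$ yields
$$I_1\le I_0^{1/2}\|Z\psi\|+2I_0^{1/2}I_1^{1/2}+I_0,$$
and therefore $I_1\le2I_0^{1/2}\|Z\psi\|+6I_0$. We insert (3.2). For large $b$ the terms containing $I_1$ can be absorbed on the left, and we get
$$I_0+I_1\le Cb^{-1}\|Z\psi\|^2+Cba^2.$$
The claim follows because $\vartheta\ge e^{-1}$ on the support of $1-\chi$. ∎

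From now on put
$$\gamma=\tfrac1{20},\qquad r_\ell=\exp(-2\ell^\gamma).$$
A cube of side $\ell$ is *bad at $z$* if its Dirichlet resolvent at $z$ has norm at least $\exp(\ell^\gamma)$, or does not exist. Let $\beta(z)L^d$ be the total volume of the bad blocks.

**Lemma 3.3.** *For large $\ell$ and $L\ge\ell^2$ we have $N(r_\ell;Y)\le C\bar v_LL^d\big(\ell^{-1/4}+\beta(z)^{1/2}\big)$.*

*Proof.* Only bad blocks contribute to $N(r_\ell^{1/2};Y_\oplus)$. By Lemma 3.1 and the Cauchy–Schwarz inequality, this number is at most $C\bar v_LL^d\beta(z)^{1/2}$.

Take $\mathcal N$ from Lemma 3.2 with $b=b_0$. Suppose that $N(r_\ell;Y)>\operatorname{codim}\mathcal N+N(r_\ell^{1/2};Y_\oplus)$. Then there is a unit vector $\psi\in\mathcal N$ with $\|Y\psi\|\le r_\ell$ such that $\chi\psi$ is orthogonal to the spectral subspace of $|Y_\oplus|$ for $[0,r_\ell^{1/2}]$. Lemma 3.2 gives $\|\chi\psi\|\ge\frac12$ and
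$$\tfrac12r_\ell^{1/2}\le\|Y_\oplus\chi\psi\|\le\|Y\psi\|+\|[\Delta,\chi]\psi\|\le Cr_\ell.$$
This is impossible for large $\ell$. ∎

## 4 Regularized Densities and the Brown Measure

Fix an integer $m>d/4$. For $0<\eta\le1$ let
$$A=\eta^2(Y^*Y+\eta^2)^{-1},\qquad B=\eta^2(YY^*+\eta^2)^{-1},\qquad\Phi(x)=\int_0^x\frac{u^{m-1}}{(1+u)^m}\,du.$$
Define
$$g_{L,\eta}(z)=\frac1{\pi\eta^2L^d}\sum_{i=1}^m\operatorname{Tr}A^iB^{m+1-i},\qquad U_{L,\eta}(z)=L^{-d}\sum_j\Phi(\eta^2/s_j^2).$$
For $m=1$ the first formula is (1.1). By Lemma 3.1, $0\le g_{L,\eta}\le C_\eta\bar v_L$ on $\mathcal K$. The following identity is proved in Appendix A.2.

**Lemma 4.1.** *In the sense of distributions on $\mathbb C$, we have $\nu_L=g_{L,\eta}-\frac1{4\pi}\Delta U_{L,\eta}$.*

For $s>\sqrt\eta$ we use the bound $\Phi(\eta^2/s^2)\le(\eta/s)^{2m}$. For $s\le\sqrt\eta$ we use $\Phi(\eta^2/s^2)\le2\log(e\sqrt\eta/s)$. Together with Lemma 3.1, these give
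$$\int_{\mathcal K}U_{L,\eta}\,dz=\int\Phi(\eta^2/s^2)\,dn_L(s)\le C\bar v_L\eta^m+2\int_0^{e\sqrt\eta}n_L(s)\frac{ds}s.\tag{4.1}$$

**Proposition 4.2.** *Let $V$ be admissible. There are non-random functions $g_\eta$ and $n$, independent of the boundary condition, such that almost surely $g_{L,\eta}\to g_\eta$ in $L^1(\mathcal K)$, and $n_L\to n$ at all continuity points of $n$.*

*Proof.* Fix $z$ and $\eta$, and let
$$\mathbf Y=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad\mathbf R=(\mathbf Y-i\eta)^{-1}.$$
Then $\eta^2\mathbf R^*\mathbf R=\operatorname{diag}(B,A)$. Let $X_L=L^{-d}\operatorname{Tr}A^iB^j$, where $i,j\ge0$ and $p:=2(i+j)\ge2m+2$. This is the normalized trace of a product of $p$ factors $\mathbf R$ or $\mathbf R^*$ and constant $2\times2$ matrices. By Lemma 3.1,
$$\|\mathbf R\|\le\eta^{-1},\qquad\|\mathbf R\|_{2m}^{2m}\le C_\eta\bar v_LL^d.\tag{4.2}$$

Suppose that $\mathbf R'$ also satisfies (4.2). Suppose further that $\mathbf R-\mathbf R'$ is the sum of an operator of rank at most $\varepsilon\bar v_LL^d$ and an operator of norm at most $\varepsilon\le1$. Then $\|\mathbf R-\mathbf R'\|_p^p\le C_{\eta,p}\,\varepsilon\bar v_LL^d$. By Hölder's inequality, the trace $X_L'$ formed with $\mathbf R'$ satisfies
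$$|X_L-X_L'|\le C_{\eta,p}\,\bar v_L\,\varepsilon^{1/p}.\tag{4.3}$$

We apply this to the resolvent $\mathbf R_\oplus$ built from $Y_\oplus$, extended by zero outside the blocks. We have
$$\mathbf R-\mathbf R_\oplus=(1-\chi)\mathbf R+\mathbf R_\oplus[\mathbf Y,\chi]\mathbf R-\mathbf R_\oplus(1-\chi).$$
Use Lemma 3.2 with $b=\ell^{1/(4d)}$ for the first two terms and for the adjoint of the third, noting that $\|\mathbf Y\mathbf R\|\le1$. Each term has norm at most $C_\eta\ell^{-1/(8d)}$ after an operator of rank at most $C\ell^{-1/8}\bar v_LL^d$ is removed. So $X_L$ differs by at most $C\bar v_L\ell^{-c}$ from the sum of the corresponding traces over the blocks, divided by $L^d$.

By the ergodic theorem, this normalized sum converges almost surely to an $\ell\mathbb Z^d$-invariant random variable $X^{(\ell)}$. Since $\ell$ is arbitrary, $X_L$ converges almost surely to some $X$ with $|X-X^{(\ell)}|\le C\ell^{-c}$. The variables $X^{(\ell)}$ do not involve the boundary condition on $\Lambda_L$, so neither does $X$.

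For $x\in\mathbb Z^d$, both $\tau_{\ell x}$ and $\tau_{(\ell+1)x}$ change $X$ by at most $C\ell^{-c}$. Hence the same is true of $\tau_x$. Letting $\ell\to\infty$, we see that $X$ is invariant, and therefore constant.

This proves the convergence of $g_{L,\eta}(z)$. The case $j=0$ and the method of moments give the convergence of $L^{-d}N(\cdot\,;Y)$ at the continuity points of its limit. Fubini's theorem and bounded convergence complete the proof. ∎

**Proposition 4.3.** *Let $\Omega\subset\mathbb C$ be open, and suppose that $\int_0^1n(s)\,ds/s<\infty$ for each compact $\mathcal K\subset\Omega$. Then the measures $g_\eta\,dz$ converge vaguely on $\Omega$, as $\eta\to0$, to a measure $\nu$. For smooth $f$ supported in $\mathcal K$,*
$$\Big|\int f\,d\nu-\int fg_\eta\,dz\Big|\le C\|\Delta f\|_\infty\Big(\eta^m+\int_0^{e\sqrt\eta}n(s)\frac{ds}s\Big).\tag{4.4}$$

*Proof.* Let $\eta'<\eta$. The function $\Phi(\eta^2/s^2)-\Phi(\eta'^2/s^2)$ extends continuously to $s=0$ and lies between $0$ and $\Phi(\eta^2/s^2)$. Subtract the identities of Lemma 4.1 for $\eta$ and $\eta'$, and let $L\to\infty$. The estimate (4.1) also holds for $n$, so $|\int f(g_\eta-g_{\eta'})\,dz|$ is bounded by the right side of (4.4). Thus $g_\eta$ converges as a distribution. Since $g_\eta\ge0$, it converges vaguely to a measure. ∎

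**Definition 4.4.** We call $\nu$ the *Brown measure per unit volume* of $-\Delta+V$ on $\Omega$.

## 5 Convergence of Eigenvalue Distributions

**Definition 5.1.** An admissible potential satisfies *condition* (C) on an open set $\Omega$ if the following holds for each compact $\mathcal K\subset\Omega$ and each of the three boundary conditions. There are events $\mathcal G_L$, with $\Pr(\mathcal G_L^c)=O(L^{-a})$ for every $a$, such that for all large $L$ and all $t\ge\exp(L^\gamma)$,
$$\mathbf E\Big[\mathbf 1_{\mathcal G_L}\operatorname{area}\{z\in\mathcal K:\|(H_L-z)^{-1}\|\ge t\}\Big]\le t^{-1/6}.\tag{5.1}$$

**Lemma 5.2.** *Under condition* (C) *we have $n(s)\le C|\log s|^{-5}$ for small $s$. Moreover, almost surely, for every $r>0$,*
$$\lim_{L\to\infty}\int_0^rn_L(s)\frac{ds}s=\int_0^rn(s)\frac{ds}s.$$

*Proof.* Put $Z_\ell(x)=\ell^d\operatorname{area}\{z\in\mathcal K:x+\Lambda_\ell\text{ is bad at }z\}$. Let $\bar Z_{\ell,L}$ be its average over $x\in\{0,\dots,L-1\}^d$. Then $\int_{\mathcal K}\beta\,dz\le\bar Z_{\ell,L}$, and Lemma 3.3 gives
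$$n_L(r_\ell)\le C\bar v_L\big(\ell^{-1/4}+\bar Z_{\ell,L}^{1/2}\big)\qquad(L\ge\ell^2).\tag{5.2}$$
By (5.1) on the scale $\ell$, we have $\mathbf EZ_\ell(0)\le\ell^{-2}$ for large $\ell$. Letting $L\to\infty$ in (5.2), we obtain
$$n(s)\le C\ell^{-1/4}\qquad(s<r_\ell).\tag{5.3}$$
Taking the largest $\ell$ with $r_\ell>s$ proves the first claim.

The maximal inequality gives $\Pr(\sup_L\bar Z_{\ell,L}>\ell^{-1})\le C\ell^{-1}$. This is summable over the powers of two. So, almost surely, $\sup_L\bar Z_{\ell,L}\le\ell^{-1}$ for all large powers of two $\ell$.

Let $s$ be small and $s\ge\exp(-L^\gamma)$. Take the largest power of two $\ell\le|\log s|^{10}$. Then $\ell^2\le L$ and $s\le r_\ell$, so (5.2) yields
$$n_L(s)\le C(\omega)|\log s|^{-5/2}.$$
This bound is integrable against $ds/s$ near zero. Dominated convergence therefore applies on the range $s\ge\exp(-L^\gamma)$.

By Lemma 3.1, the remaining part of the integral is at most
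$$C\bar v_L\int_{\exp(L^\gamma)}^\infty\operatorname{area}\{z\in\mathcal K:\|(H_L-z)^{-1}\|\ge t\}\,\frac{dt}t.$$
On $\mathcal G_L$ the last integral has expectation at most $6\exp(-L^\gamma/6)$. It tends to zero almost surely by the Borel–Cantelli lemma. ∎

**Theorem 5.3.** *Let $V$ be admissible and satisfy condition* (C) *on $\Omega$. Then the Brown measure per unit volume $\nu$ exists on $\Omega$. For each of the three boundary conditions, almost surely $\nu_L\to\nu$ vaguely on $\Omega$.*

*Proof.* Existence follows from Lemma 5.2 and Proposition 4.3. Let $f$ be smooth and supported in $\mathcal K$. By Lemma 4.1, (4.1), Proposition 4.2 and Lemma 5.2, almost surely
$$\limsup_{L\to\infty}\Big|\int f\,d\nu_L-\int fg_\eta\,dz\Big|\le C\|\Delta f\|_\infty\Big(\eta^m+\int_0^{e\sqrt\eta}n(s)\frac{ds}s\Big).$$
Let $\eta\to0$ along a sequence, and let $f$ run through a countable family that determines vague convergence. ∎

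## 6 Determinants of Operators with Large Resolvent

We now prepare the verification of condition (C). Let $4\le M\le L$. Let $\Pi$ be the spectral projection of $-\Delta$ on $\Lambda_L$ for the interval $[0,M]$. Its rank $J$ is at most $CL^{2d}$. For a potential $q$ with $\|q\|_\infty\le M/2$, put
$$\widetilde G=(-\Delta+M\Pi+q)^{-1},\qquad D(q)=3^{-J}\det(1-M\Pi\widetilde G).$$
Since $-\Delta+M\Pi\ge M$, we have $\|\widetilde G\|\le2/M$ and hence $|D(q)|\le1$. The function $D$ is holomorphic on the ball $\|q\|_\infty<M$.

We have $1-M\Pi\widetilde G=(-\Delta+q)\widetilde G$. Thus $G=(-\Delta+q)^{-1}$ exists exactly when $D(q)\ne0$, and then
$$(1-M\Pi\widetilde G)^{-1}=1+M\Pi G.\tag{6.1}$$

**Lemma 6.1.** *Suppose that $|V|\le M/10$ on $\Lambda_L$ and $|z|\le M/20$ on $\mathcal K$. Then, for $h>0$,*
$$\operatorname{area}\{z\in\mathcal K:|D(V-z)|<e^{-h}\}\le CM^2J/h.$$

*Proof.* At $z_0=-3M/20$ we have $\operatorname{Re}(V-z_0)\ge M/20$, so $\|G\|\le20/M$. By (6.1), $|D(V-z_0)|\ge63^{-J}$. The disc of radius $M/5$ about $z_0$ contains $\mathcal K$. On this disc, $-\log|D(V-z)|$ is non-negative and superharmonic, so its integral is at most $CM^2J$. Apply Markov's inequality. ∎

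**Lemma 6.2.** *Suppose that $D(q)\neq0$ and $\|G\|\ge t\ge1$. Then there are a number $\tau\ge t/2$ and a function $k\in H^1(\Lambda_L\times\Lambda_L)$ with $k(x,y)=k(y,x)$, $\|k\|_{L^2}=1$ and*
$$\|\nabla_xk\|_{L^2}^2\le\operatorname{ess\,sup}(-\operatorname{Re}q)+2\sqrt J/\tau.\tag{6.2}$$
*They have the following property. Let $q_\theta$ be a holomorphic family with $q_0=q$, whose derivatives $\dot q,\ddot q$ at $0$ are bounded by $M$. Then*
$$\Big|\frac{d^2}{d\theta^2}\log D(q_\theta)\big|_{\theta=0}\Big|\ge\tau^2\Big|\iint\dot q(x)\dot q(y)k(x,y)^2\,dx\,dy\Big|-5M\sqrt J\,\tau.\tag{6.3}$$

*Proof.* The operator $K=G-\widetilde G=MG\Pi\widetilde G$ has rank at most $J$. Let $\tau=\|K\|_2\ge t-\frac12$, and let $k$ be the kernel of $K/\tau$. The operators $-\Delta$, $\Pi$ and $q$ equal their transposes, so $k$ is symmetric.

Next, $(-\Delta+q)K=M\Pi\widetilde G$ has Hilbert–Schmidt norm at most $2\sqrt J$. Taking the real part of $\operatorname{Tr}K^*(-\Delta+q)K$ gives (6.2).

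By Jacobi's formula, the first derivative of $\log D(q_\theta)$ is $\operatorname{Tr}\dot qK$. The derivative of $K$ is $-G\dot qG+\widetilde G\dot q\widetilde G$. Therefore the second derivative of $\log D(q_\theta)$ equals
$$-\operatorname{Tr}\dot qK\dot qK-2\operatorname{Tr}\dot qK\dot q\widetilde G+\operatorname{Tr}\ddot qK.$$
By the symmetry of $k$, the first trace is $\tau^2$ times the integral in (6.3). The other two terms are together at most $5M\|K\|_1\le5M\sqrt J\,\tau$. ∎

## 7 Applications

### 7.1 Gaussian Potentials

Let $W$ be a centered, $\mathbb R^d$-stationary, complex-valued Gaussian field with continuous sample paths. Its real and imaginary parts are jointly Gaussian. They may be dependent, and one of them may vanish. Suppose that
$$\mathbf E\,W(x)\overline{W(y)}=\int_{\mathbb R^d}e^{i\xi\cdot(x-y)}\varrho(\xi)\,d\xi.$$
Writing $\log^-=\max(-\log,0)$, we assume that for every $p\ge1$ there is a $p'>0$ with
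$$\int_{\mathbb R^d}\big(\log^-\varrho(\xi)\big)^p(1+|\xi|)^{-p'}d\xi<\infty.\tag{7.1}$$
This clearly holds if $\varrho(\xi)\ge\exp(-C(1+|\xi|)^C)$. It also holds for every non-zero compactly supported covariance; see Appendix A.1.

Let $V_0$ be admissible and independent of $W$. The field $W$ is mixing, since its spectrum is absolutely continuous. Its local suprema have all moments by Fernique's theorem. Hence $V_0+W$ is admissible on the product space.

**Theorem 7.1.** *Let $V=V_0+W$, where $W$ satisfies (7.1). Then, almost surely, $\nu_L$ converges vaguely on $\mathbb C$ to the Brown measure per unit volume of $-\Delta+V$. The limit is non-random, and it is the same for Dirichlet, Neumann and periodic boundary conditions.*

*Proof.* By Theorem 5.3 it suffices to check condition (C). For use in Section 7.3, we prove (5.1) for $V=V_0+\delta W$, uniformly in
$$\exp(-L^\gamma/4)\le\delta\le1.\tag{7.2}$$
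Choose $p$ with $d(4d+1)/p\le\gamma/8$, and then $\alpha\in(0,1]$ with $\alpha p'/p\le\gamma/8$. Let $M=L^\alpha$. Let $\mathcal G_L$ be the event that $|V_0|\le M/20$ and $|W|\le M/20$ on $\Lambda_L$. Its complement has probability $O(L^{-a})$ for every $a$. Let $W'$ be an independent copy of $W$.

*Step 1.* Let $k$ be a fixed symmetric function with $\|k\|_{L^2}=1$ and $\|\nabla_xk\|_{L^2}^2\le M$. We show that, for large $L$,
$$X=\iint W'(x)W'(y)k(x,y)^2\,dx\,dy\quad\text{satisfies}\quad\Pr\big(|X|\ge\exp(-L^{\gamma/2})\big)\ge c_0,\tag{7.3}$$
where $c_0>0$ is an absolute constant.

Extend $f=k^2$ by zero to $\mathbb R^{2d}$, so that $\|f\|_{L^1}=1$. By the Cauchy–Schwarz inequality and the $L^1$ trace inequality on a cube, $f$ has total variation at most $CM$. Hence $\|f(\cdot-a)-f\|_{L^1}\le CM|a|$.

Take a Schwartz function $\varphi$ of integral one whose Fourier transform is supported in the unit ball, and put $\varphi_R=R^{2d}\varphi(R\,\cdot)$. If $R$ is a sufficiently large constant multiple of $M$, then $\|f*\varphi_R-f\|_{L^1}\le\frac12$. Writing $\widehat f(\zeta)=\int e^{i\zeta\cdot w}f(w)\,dw$, we get
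$$\tfrac12L^{-2d}\le\|f*\varphi_R\|_\infty\le CR^{2d}\sup_{|\zeta|\le R}|\widehat f(\zeta)|.$$
Moreover, $|\nabla\widehat f|\le CL$. So $|\widehat f|\ge cL^{-4d}$ on a product $B_1\times B_2$ of balls of radius $cL^{-4d-1}$, both contained in $\{|\xi|\le R+1\}$. By the inequalities of Jensen and Hölder, and by (7.1),
$$\int_{B_i}\varrho\ge|B_i|\exp\big(-C|B_i|^{-1/p}R^{p'/p}\big)\ge L^{-C}\exp(-CL^{\gamma/4}).$$
Wick's formula and the symmetry of $f$ now give
$$\mathbf E|X|^2\ge\mathbf E|X-\mathbf EX|^2=2\iint|\widehat f(\xi,\xi')|^2\varrho(\xi)\varrho(\xi')\,d\xi\,d\xi'\ge2\exp(-2L^{\gamma/2}).$$
A Gaussian polynomial of degree two satisfies $\mathbf E|X|^4\le C(\mathbf E|X|^2)^2$ with an absolute constant [J, Chapter 5]. The Paley–Zygmund inequality proves (7.3).

*Step 2.* Fix $z\in\mathcal K$ and $t\ge\exp(L^\gamma)$, and let $h=t^{1/5}$. Put
$$F(\theta)=D\big(V_0-z+\delta(W\cos\theta+W'\sin\theta)\big).$$
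Let $\mathcal E$ be the event that $|V_0|\le M/20$ and $(|W|^2+|W'|^2)^{1/2}\le M/10$ on $\Lambda_L$. On $\mathcal E$, the argument of $D$ is bounded by $M/2$ whenever $|\operatorname{Im}\theta|\le1$. For real $\theta$ consider the event
$$\mathcal E_\theta=\mathcal E\cap\{|F(\theta)|\ge e^{-h},\ |(\log F)''(\theta)|\ge t\}.$$
A rotation of the pair $(W,W')$ preserves its law and the event $\mathcal E$, and it shifts the argument of $F$. Thus $\Pr(\mathcal E_\theta)$ does not depend on $\theta$. Averaging over $[0,2\pi]$ and using Lemma A.1, we obtain
$$\Pr(\mathcal E_0)\le Ch^{3/2}t^{-1/2}=Ct^{-1/5}.\tag{7.4}$$

*Step 3.* Let
$$\mathcal B=\mathcal G_L\cap\{|D(V-z)|\ge e^{-h},\ \|(H_L-z)^{-1}\|\ge t\}.$$
Condition on $(V_0,W)$ in $\mathcal B$, and take $\tau$ and $k$ from Lemma 6.2. By (6.2), Step 1 applies to $k$. So with conditional probability at least $c_0/2$ we have both $|X|\ge\exp(-L^{\gamma/2})$ and $|W'|\le M/20$ on $\Lambda_L$. In that case $\mathcal E$ occurs, and (6.3) and (7.2) give
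$$|(\log F)''(0)|\ge\tau\big(\tfrac12\exp(L^\gamma/2-L^{\gamma/2})-5M\sqrt J\big)\ge2\tau\ge t.$$
Hence $\Pr(\mathcal B)\le(2/c_0)\Pr(\mathcal E_0)\le Ct^{-1/5}$.

Integrate this over $z\in\mathcal K$ and add the bound of Lemma 6.1. The left side of (5.1) is then at most $L^Ct^{-1/5}$, which is below $t^{-1/6}$ for large $L$. ∎

**Remark 7.2.** Any complex multiple $\lambda W$, $\lambda\neq0$, satisfies the same hypotheses. In particular, the theorem applies to $-\Delta+i\lambda W$ with $W$ real, for every coupling constant $\lambda>0$.

### 7.2 Alloy-Type Potentials

Let $\kappa,r\in\mathbb N$, and let $u\ge0$ be supported in $[0,r]^d$. Put $u_j(x)=u(\kappa x-j)$, and assume that $0<u_-\le\sum_{j\in\mathbb Z^d}u_j\le u_+$ almost everywhere. Let the $\omega_j$ be bounded, independent and identically distributed, with a bounded density either on $\mathbb C$ or on a straight line in $\mathbb C$. Let $V_0$ be admissible and independent of them, and put
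$$V=V_0+\sum_j\omega_ju_j.$$

**Theorem 7.3.** *Suppose that $\operatorname{Re}V\ge E_-$ almost surely. Then the conclusion of Theorem 5.3 holds on the half-plane*
$$\Omega=\Big\{z:\ \operatorname{Re}z<E_-+\frac{\pi^2\kappa^2u_-^2}{4r^{d+2}u_+^2}\Big\}.$$

*Proof.* We check condition (C) with $M=L$ and $\mathcal G_L=\{|V_0|\le M/20\text{ on }\Lambda_L\}$. Define $h$ and $\mathcal B$ as in the preceding proof. On $\mathcal B$, take $k$ from Lemma 6.2 and put
$$b_{ij}=\iint u_i(x)u_j(y)k(x,y)^2\,dx\,dy.$$

For any probability measure $\mu$ we have $|\int k^2d\mu|\ge\int|k|^2d\mu-2\operatorname{Var}_\mu k$. Apply this to the normalization of $u_i(x)u_j(y)\,dx\,dy$ on $\Lambda_L\times\Lambda_L$. The variance for a product measure is at most the sum of the averaged variances in the two variables. Let $S_i$ be the intersection of $\Lambda_L$ with $\kappa^{-1}(i+[0,r]^d)$. The Poincaré inequality on this box gives
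$$\min_{a\in\mathbb C}\int_{\Lambda_L}u_i|\psi-a|^2\le\frac{u_+r^2}{\pi^2\kappa^2}\int_{S_i}|\nabla\psi|^2.$$
Almost every point lies in $r^d$ of the boxes $S_i$. Summing over $i,j$ and using (6.2), we find, for $z\in\mathcal K\subset\Omega$ and large $L$,
$$\sum_{i,j}|b_{ij}|\ge u_-^2-\frac{4u_+^2r^{d+2}}{\pi^2\kappa^2}\|\nabla_xk\|_{L^2}^2\ge c.$$
By polarization, some $\phi=u_i+u_j$, with $i=j$ allowed, satisfies $|\iint\phi(x)\phi(y)k^2|\ge cL^{-2d}$.

Let $\lambda$ be a unit direction of the line carrying the $\omega_j$, or $\lambda=1$ in the planar case. Put $F(\theta)=D(V-z+\theta\lambda\phi)$. By (6.3),
$$|F(0)|\ge e^{-h},\qquad|(\log F)''(0)|\ge t.\tag{7.5}$$

Now fix $i,j$, and condition on $V_0$ in $\mathcal G_L$ and on all other coupling constants. Shifting $\theta$ moves $(\omega_i,\omega_j)$ along a line. By Lemma A.1, the points of a bounded segment of such a line at which (7.5) holds have measure at most $Ct^{-1/5}$. The density is bounded and compactly supported, so Fubini's theorem shows that (7.5) has probability at most $Ct^{-1/5}$.

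Summing over the $O(L^{2d})$ pairs gives $\Pr(\mathcal B)\le L^Ct^{-1/5}$. Together with Lemma 6.1, this proves (5.1). ∎

**Remark 7.4.** For a purely imaginary potential that is constant on unit cubes, $\Omega=\{\operatorname{Re}z<\pi^2/4\}$ at every strength of disorder. The Poincaré inequality leads to a similar threshold in the level spacing estimates of Dietlein and Elgart [DE].

One may also add independent alloy-type terms with $\kappa=1,2,4,\dots$ and summable non-zero amplitudes. The theorem applies to each term in turn, with the others placed in $V_0$. This gives bounded potentials for which convergence holds on all of $\mathbb C$.

### 7.3 Ergodic Potentials with Small Noise

The next result applies, for instance, to Bernoulli alloys and to quasi-periodic potentials. It also applies to Poisson potentials with a bounded, compactly supported single-site profile whose real part is non-negative.

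**Theorem 7.5.** *Let $V_0$ be admissible with $\operatorname{Re}V_0\ge E_-$. Then its Brown measure per unit volume $\nu^0$ exists on $\mathbb C$. Let $W$ be as in Theorem 7.1, and let $\nu^\delta$ be the limiting eigenvalue distribution for $V_0+\delta W$, $\delta>0$. Then $\nu^\delta\to\nu^0$ vaguely as $\delta\to0$.*

*Proof.* We may take for $\mathcal K$ a large disc centered at $z_0=E_--1$. Choose $v_Q$ to dominate $|V_0-z|+|W|$, so that it serves for all $\delta\in[0,1]$. Superscripts indicate the value of $\delta$.

By Lemma 4.1, $U^0_{L,1}-C\bar v_L|z-z_0|^2$ is superharmonic on $\mathcal K$. At $z_0$ all singular values are at least $1$, so $U_{L,1}^0(z_0)\le C\bar v_L$. Hence $\int_{\mathcal K}U^0_{L,1}\,dz\le C\bar v_L$. Since $\Phi(s^{-2})\ge c\log^-s$, Fatou's lemma gives
$$\int_0^1n^0(s)\frac{ds}s<\infty.\tag{7.6}$$
Thus $\nu^0$ exists by Proposition 4.3.

Next, enforce (3.1) with $b=2v_Q^2$ on the cubes with $v_Q>\delta^{-1/3}$. For large $L$ this takes at most $C\delta^{1/3}L^d$ conditions. Let $I$ be the sum of $v_Q^2\|\psi\|^2_{L^2(Q)}$ over these cubes. Then
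$$2I\le\|\nabla\psi\|^2\le\|Y^\delta\psi\|\|\psi\|+\delta^{-1/3}\|\psi\|^2+I.$$
Also $\|W\psi\|^2\le\delta^{-2/3}\|\psi\|^2+I$. It follows that
$$\|\delta W\psi\|\le C\delta^{2/3}\big(\|\psi\|+\|Y^\delta\psi\|\big),$$
and the same bound holds with the adjoint of $Y^\delta$.

This has two consequences. First, the resolvent identity and (4.3) give $g_\eta^\delta\to g_\eta^0$ uniformly on $\mathcal K$ for each fixed $\eta$. Second, for small $\delta$,
$$n^\delta(s)\le n^0(2s)+C\delta^{1/3}\qquad(\sqrt\delta\le s<1).$$

By the uniformity in (7.2), estimate (5.3) holds for $n^\delta$ whenever $\ell$ is large and $\ell^\gamma\ge4|\log\delta|$. Thus $n^\delta(s)\le C|\log s|^{-5}$ for $s\le\delta^9$, with $C$ independent of small $\delta$. For fixed $r<1$ we conclude that
$$\int_0^rn^\delta(s)\frac{ds}s\le C|\log\delta|^{-4}+9|\log\delta|\big(n^0(2\sqrt\delta)+C\delta^{1/3}\big)+\int_0^rn^0(2s)\frac{ds}s.$$
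The first two terms tend to zero with $\delta$, by (7.6) and the monotonicity of $n^0$. Apply (4.4) to $\nu^\delta$ and to $\nu^0$, and let first $\delta\to0$ and then $\eta\to0$. ∎

## A Appendix

### A.1 Bounds for Holomorphic Functions

Let $F$ be holomorphic near the closed unit disc, with $|F|\le1$ on the disc and $|F(0)|\ge e^{-h}$, where $h\ge1$. By Jensen's formula, $F$ has at most $Ch$ zeros $\zeta_j$ in $|\zeta|\le\frac12$. Landau's lemma [T, Section 3.9] states that
$$\Big|\frac{F'}F(\zeta)-\sum_j\frac1{\zeta-\zeta_j}\Big|\le Ch\qquad(|\zeta|\le\tfrac14).\tag{A.1}$$

**Lemma A.1.** *Let $I$ be a real interval with $|I|\ge1$. Let $F$ be holomorphic near the closed $1$-neighborhood of $I$ and bounded by $1$ on it. Then, for $h\ge1$ and $t>0$,*
$$\big|\{\theta\in I:|F(\theta)|\ge e^{-h},\ |(\log F)''(\theta)|\ge t\}\big|\le C|I|h^{3/2}t^{-1/2}.$$

*Proof.* Cover $I$ by $O(|I|)$ intervals of length $\frac18$. Consider one that meets the set in question, and move a point of the intersection to the origin. By (A.1) and Cauchy's estimate,
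$$|(\log F)''(\theta)|\le Ch+\sum_j|\theta-\zeta_j|^{-2}$$
on this interval. We may assume that $t\ge2Ch$, since otherwise the claim is trivial. Every point of the set then lies within $C(h/t)^{1/2}$ of one of at most $Ch$ zeros. ∎

We now check (7.1) for a non-zero compactly supported covariance. Integrating (A.1) gives
$$\log|F(\zeta)|\ge-Ch+\sum_j\log|\zeta-\zeta_j|\qquad(|\zeta|\le\tfrac14).$$
Hence $\|\log|F|\|_{L^p(-1/4,1/4)}\le C_ph$.

The density $\varrho$ is entire of exponential type, and $\varrho(\xi_0)>0$ for some $\xi_0$. For a unit vector $w$ and $R\ge1$, apply the last bound to $F(\zeta)=e^{-CR}\varrho(\xi_0+4R\zeta w)$, with $h=C'R$. In polar coordinates about $\xi_0$ we get
$$\int_{|\xi-\xi_0|\le R}(\log^-\varrho)^p\,d\xi\le C_pR^{p+d}.$$
This proves (7.1) with $p'=p+d+1$.

### A.2 Proof of Lemma 4.1

Put $U=L^dU_{L,\eta}$. Off the spectrum, $G=Y^{-1}$ is holomorphic in $z$ with values in the Schatten class of order $2m$. Let $T=\eta^2G^*G$, so that $U=\operatorname{Tr}\Phi(T)$ and $B=T(1+T)^{-1}$. The function $\Phi(x)/x^m$ is holomorphic near $[0,\infty)$, so we may differentiate under the trace.

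From $\partial_zT=TG$ and $\partial_{\bar z}T=G^*T$ we get
$$\partial_zU=\operatorname{Tr}GB^m,\qquad\partial_{\bar z}B=(1+T)^{-1}G^*B.$$
Furthermore, $GB=AG$ and $G(1+T)^{-1}G^*=\eta^{-2}A$. Consequently,
$$\Delta U=4\partial_{\bar z}\partial_zU=4\eta^{-2}\sum_{i=1}^m\operatorname{Tr}A^iB^{m+1-i}=4\pi L^dg_{L,\eta}$$
off the spectrum.

Let $\lambda$ be an eigenvalue of algebraic multiplicity $a$. By the Riesz decomposition, $H_L$ is similar to $H'\oplus H''$. Here $H'$ is an $a\times a$ matrix whose only eigenvalue is $\lambda$, and $H''-\lambda$ is invertible. A similarity changes singular values by bounded factors. Therefore, near $\lambda$,
$$U(z)=2\sum_j\log^-s_j+O(1)=-2\log|\det(H'-z)|+O(1)=-2a\log|z-\lambda|+O(1).$$
So $U+2a\log|z-\lambda|$ is bounded on a punctured disc about $\lambda$, and its Laplacian there is bounded. The singularity is removable. Thus $\lambda$ contributes exactly $-4\pi a\delta_\lambda$ to $\Delta U$, which proves the lemma. ∎

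## References

[BC] Bordenave, C.; Chafaï, D. *Around the circular law.* Probab. Surv. 9, 2012, 1–89.

[Bo] Bourgain, J. *An approach to Wegner's estimate using subharmonicity.* J. Stat. Phys. 134, 2009, 969–978.

[Br] Brown, L. G. *Lidskii's theorem in the type II case.* In: Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math. 123, 1986, 1–35.

[CKMYZ] Collins, B.; Kitagawa, Y.; Miyagawa, A.; Yuan, W.; Zhong, P. *Brown measures and spectral convergence for arbitrary GUE polynomials.* Preprint, arXiv:2611.12785.

[D1] Davies, E. B. *Semi-classical states for non-self-adjoint Schrödinger operators.* Comm. Math. Phys. 200, 1999, 35–41.

[D2] Davies, E. B. *Spectral theory of pseudo-ergodic operators.* Comm. Math. Phys. 216, 2001, 687–704.

[DE] Dietlein, A.; Elgart, A. *Level spacing and Poisson statistics for continuum random Schrödinger operators.* J. Eur. Math. Soc. 23, 2021, 1257–1293.

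[FZ] Feinberg, J.; Zee, A. *Non-Hermitian random matrix theory: method of Hermitian reduction.* Nuclear Phys. B 504, 1997, 579–608.

[G] Girko, V. L. *The circular law.* Teor. Veroyatnost. i Primenen. 29, 1984, 669–679.

[GK] Goldsheid, I. Ya.; Khoruzhenko, B. A. *The Thouless formula for random non-Hermitian Jacobi matrices.* Israel J. Math. 148, 2005, 331–346.

[Hag] Hager, M. *Instabilité spectrale semiclassique d'opérateurs non-autoadjoints II.* Ann. Henri Poincaré 7, 2006, 1035–1064.

[Han] Han, Y. *Universality of Brown measure convergence for non-Gaussian matrix polynomials with adjoints.* Preprint, arXiv:2611.20657.

[IS] Izyumov, A. V.; Simons, B. D. *Optimal fluctuations and tail states of non-Hermitian operators.* Phys. Rev. Lett. 83, 1999, 4373–4376.

[J] Janson, S. *Gaussian Hilbert Spaces.* Cambridge University Press, 1997.

[K] Krengel, U. *Ergodic Theorems.* De Gruyter, 1985.

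[PF] Pastur, L.; Figotin, A. *Spectra of Random and Almost-Periodic Operators.* Springer, 1992.

[PIBB] Pavliuk, M.; Iliasov, A.; Bergholtz, E. J.; Bzdušek, T. *Universal aspects of bulk density of states in non-Hermitian lattices.* Preprint, arXiv:2608.14508.

[Sj] Sjöstrand, J. *Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations.* Ann. Fac. Sci. Toulouse Math. 18, 2009, 739–795.

[Sn] Śniady, P. *Random regularization of Brown spectral measure.* J. Funct. Anal. 193, 2002, 291–313.

[T] Titchmarsh, E. C. *The Theory of the Riemann Zeta-Function.* Second edition, Oxford University Press, 1986.
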